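# The centres of finitely generated strongly verbally closed groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the centre of a finitely generated residually finite strongly verbally closed group is a direct factor. In particular, no finitely generated nonabelian nilpotent group is strongly verbally closed. Finite generation alone imposes no restriction on the centre: every countable abelian group is the centre of a finitely generated perfect strongly verbally closed group. This answers a question of Klyachko, Miroshnichenko, and Olshanskii and a question of Denissov and Klyachko.

## 1. Introduction

Let $H$ be a subgroup of a group $G$. It is *verbally closed* in $G$ [MR14] if, for every element $w$ of a free group and every $h\in H$, solvability of the equation
$$w(x,y,\dots)=h$$
in $G$ implies its solvability in $H$. It is *algebraically closed* in $G$ if the same implication holds for all finite systems of equations with coefficients from $H$. A group $H$ is *strongly verbally closed* [Mazh18] if the first property implies the second in every overgroup of $H$. Examples include

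- abelian groups [Mazh18],
- free groups [KM18] and all nontrivial free products [Mazh19],
- acylindrically hyperbolic groups without nontrivial finite normal subgroups [Bog22],
- finite groups with nonabelian monolith [KMO23].

In the opposite direction, Klyachko, Miroshnichenko, and Olshanskii [KMO23] proved that

> *a finite strongly verbally closed group has its centre as a direct factor.*

They also showed that the Heisenberg group $\mathrm{UT}_3(\mathbb Z)$ is not strongly verbally closed. Denissov [D24] extended their theorem to finite normal subgroups of arbitrary strongly verbally closed groups, and so excluded finitely generated nilpotent groups with nonabelian torsion subgroup.

Denissov and Klyachko [DK24] proved that the centre of a finitely generated strongly verbally closed group is *pure* under either of two assumptions. Purity means that a central element which is an $n$th power is the $n$th power of a central element. The first assumption is that all elements of finite order are central. The second is that the group is not *infinitely decomposable*, i.e. not a product of arbitrarily many pairwise commuting noncentral subgroups. These papers leave two questions open:

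- is there a finitely generated nonabelian nilpotent strongly verbally closed group [KMO23, Question 1]?
- is the centre a direct factor in every finitely generated strongly verbally closed group [DK24]?

We show that both answers are negative. Call a group $H$ *dyadically decomposable* if it has noncentral subgroups $H_\sigma$, indexed by all finite binary words, such that
$$H_\varnothing=H,\qquad H_\sigma=H_{\sigma0}H_{\sigma1},\qquad [H_{\sigma0},H_{\sigma1}]=1 .$$
Such a group is infinitely decomposable. It also has at least continuum many normal subgroups, because $H_1,H_{01},H_{001},\dots$ generate an infinite direct product modulo the centre.

**Centre theorem.** *Let $H$ be a finitely generated strongly verbally closed group with centre $Z$, and put $D=Z\cap H'$. Then*

a) *$ZH'/H'$ is a direct factor of $H/H'$;*

b) *$D$ lies in every finite-index subgroup of $H$;*

c) *if $H$ is not dyadically decomposable, then $D$ is a vector space over $\mathbb Q$, and $H=A\times \widetilde H$, where $A$ is finitely generated abelian and $Z(\widetilde H)=D$.*

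*In particular, $Z$ is a direct factor of $H$ if $H$ is residually finite (e.g. linear), or if $H$ has fewer than continuum many normal subgroups (e.g. satisfies the maximal condition for them).*

Compared with the second case of the theorem in [DK24], part c) has a weaker hypothesis and a stronger conclusion. Finitely generated nilpotent groups are residually finite, and a centreless nilpotent group is trivial. Hence, as conjectured in [KMO23],

> *a finitely generated nilpotent group is strongly verbally closed if and only if it is abelian.*

The theorem of [KMO23] has a second part, concerning normal subgroups. It too extends to infinite groups.

**Normal-subgroup theorem.** *Let $N$ be a normal subgroup of a finitely generated strongly verbally closed group $H$, and let $L$ be the centraliser of $Z(N)$ in $H$. If $L$ is residually finite and both $L$ and $Z(L)$ are finitely generated, then $L=Z(L)\times E$ for some subgroup $E$ normal in $H$.*

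*This applies to every $N$ when $H$ is virtually polycyclic, and in that case the Fitting subgroup of $H$ is abelian.*

The next result shows that neither the hypothesis of c) nor the vector space in its conclusion can be removed.

**Realisation theorem.**

a) *Every countable abelian group is the centre of a perfect $8$-generated strongly verbally closed group in which each central element is a cube.*

b) *Every countable vector space over $\mathbb Q$ is the centre of a perfect $8$-generated strongly verbally closed group whose central quotient is a nontrivial free product (so the group is not dyadically decomposable).*

A nontrivial centre of a perfect group is never a direct factor. Taking the centre to be $\mathbb Z$ or $\mathbb Z/3\mathbb Z$ in a), we see that even purity can fail.

Our examples are given by infinite presentations and are far from solvable, so the following remains open.

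**Question.** Is the centre a direct factor in every finitely presented strongly verbally closed group? In every finitely generated solvable one?

Sections 2 and 3 contain the proofs of the first two theorems, and Sections 4 and 5 the proof of the third. We write $x^g=g^{-1}xg$. The symbol $C(Y)$ denotes the centraliser of $Y$. For a multiplicative group $G$, the subgroup generated by $n$th powers is $G^n$, and the direct power is $G^{\times n}$.

## 2. Verbally closed overgroups

The first lemma plays the part of the approximation lemma of [KMO23] and the function lemma of [DK24]. Those rest on theorems of Chevalley and Schanuel; here a random matrix suffices.

**Approximation lemma.** *For any integers $n\ge2$ and $r,k\ge1$, there is an integer $t\times s$ matrix $(f_{ij})$ such that*

a) *for every $r$-generated abelian group $B$, each homomorphism $\mathbb Z^s\to B/B^n$ kills some row;*

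b) *for every set $J$ of at most $k$ row indices, some integer combination $(c_1,\dots,c_t)$ of the columns satisfies $c_i\equiv1\pmod n$ for all $i\in J$.*

**Proof.** Fix a positive integer $c$ with $n^r(1-n^{-r})^c<1$. Put $t=cs$ and choose the entries independently and uniformly modulo $n$.

The group $B/B^n$ embeds into $(\mathbb Z/n\mathbb Z)^r$. There are $n^{rs}$ homomorphisms from $\mathbb Z^s$ to the latter group, and each kills a random row with probability at least $n^{-r}$. So a) fails with probability at most $\bigl(n^r(1-n^{-r})^c\bigr)^s$.

Property b) holds if any $k$ rows are linearly independent modulo each prime divisor of $n$. For $s\ge k$, this fails with probability at most $nt^k2^{k-s}$. Both bounds tend to zero as $s\to\infty$. ∎

The following construction uses the fibered product from [KMO23]. In place of factoring out a subgroup of it, we adjoin roots.

**Overgroup lemma.** *Let $L$ and $M\subseteq Z(L)$ be normal subgroups of a group $H$, where $M$ is $r$-generated, and let $(f_{ij})$ be as above. Then $H$ is verbally closed in a group $G$ admitting homomorphisms $\lambda_1,\dots,\lambda_t\colon L\to G$ and $\delta_1,\dots,\delta_s\colon M\to G$ such that*

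1) *the images of the $\lambda_i$ commute pairwise, and $\lambda_1(g)\cdots\lambda_t(g)=g$ for $g\in L$;*

2) *all $\lambda_i$ and $\delta_j$ commute with conjugation by elements of $H$;*

3) *$\prod_i\lambda_i(z)^{f_{ij}}=\delta_j(z)^n$ for all $z\in M$ and all $j$.*

**Proof.** Put
$$Q=\{(q_1,\dots,q_t)\in H^{\times t}\mid q_1L=\dots=q_tL\}.$$
All coordinates of an element of $Q$ act on $M$ in the same way. This defines a semidirect product $P=M^{\times s}\rtimes Q$, into which $H$ embeds as the diagonal of $Q$. For each $i$ and each $u\in\mathbb Z^s$, the map
$$\rho_{i,u}\colon (d_1,\dots,d_s)\cdot(q_1,\dots,q_t)\mapsto d_1^{u_1}\cdots d_s^{u_s}\,q_i$$
is a retraction $P\to H$.

For $d\in M^{\times s}$, put
$$\nu(d)=d^{-n}\cdot\Bigl(\prod_jd_j^{f_{1j}},\dots,\prod_jd_j^{f_{tj}}\Bigr)\in M^{\times s}\times M^{\times t}.$$
The map $\nu$ is a homomorphism commuting with the action of $Q$. Its image $R$ is centralised by $M^{\times s}$, so $R$ is normal in $P$.

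Every element of $R$ is killed by some retraction $\rho_{i,u}$. Indeed, the group $B=\langle d_1,\dots,d_s\rangle\subseteq M$ is $r$-generated. By property a) of the matrix, $\prod_jd_j^{f_{ij}}\in B^n$ for some $i$. So this product equals $\prod_jd_j^{nu_j}$ for some $u$, which means that $\rho_{i,u}(\nu(d))=1$.

It follows that $H\cap R=1$, and $H$ embeds into $G=P/R$. If an equation $w(x,y,\dots)=h$ is solvable in $G$, then $w$ takes a value $h\,\nu(d)$ in $P$. A retraction killing $\nu(d)$ now gives a solution in $H$. Thus $H$ is verbally closed in $G$. The coordinate embeddings $L\to Q$ and $M\to M^{\times s}$ induce the required $\lambda_i$ and $\delta_j$. ∎

We use this lemma as follows. Suppose that $H$ is strongly verbally closed, $L=C(Y)$ for a finite set $Y\subseteq H$, and $\pi\colon F\to L$ is a homomorphism from a free group of finite rank. Take the elements $\lambda_i\pi(x)$, where $x$ runs over a basis of $F$, and finitely many elements $\delta_j(z)$. Any finite set of relations between them and elements of $H$ is a system over $H$ solvable in $G$, and hence in $H$.

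So we may *transfer* these relations to $H$, replacing $\lambda_i\pi$ by homomorphisms $\varphi_i\colon F\to H$ and $\delta_j(z)$ by elements $d_{j,z}\in H$. We always transfer 1) for the images of the basis of $F$, and also the commutation with $Y$, which holds by 2). Then
$$d_{j,z}\in L,\qquad \varphi_i(F)\subseteq L,\qquad [\varphi_i(F),\varphi_l(F)]=1\ \ (i\ne l),\qquad \prod_i\varphi_i(w)=\pi(w)\ \ (w\in F).\tag{1}$$

## 3. The centre theorem

In this section, $H$ is a finitely generated strongly verbally closed group. An *$H$-retraction* is a retraction commuting with the conjugation action of $H$.

**Finite-quotient lemma.** *Let $L=C(Y)$, with $Y$ finite, be a finitely generated normal subgroup of $H$. Suppose that either $L=H$ or $Z(L)$ is finitely generated. Then*

a) *for each verbal subgroup $V$ of finite index in $L$, there is an $H$-retraction $L/V\to Z(L)V/V$;*

b) *$Z(L)\cap L'$ lies in every finite-index subgroup of $L$;*

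c) *there is an $H$-retraction $L/L'\to Z(L)L'/L'$.*

**Proof.** a) Bars denote images in $\bar L=L/V$. We may assume that $\bar L\ne1$, and we take $n=k=|\bar L|$. In both cases there is a finitely generated subgroup $M\subseteq Z(L)$, normal in $H$, with $\bar M=\overline{Z(L)}$.

Choose an epimorphism $\pi\colon F\to L$. The subgroup $\pi^{-1}(V)=V(F)\ker\pi$ has finite index in $F$, so it is generated by $V(F)$ and a finite set $T\subseteq\ker\pi$. Besides (1), we transfer the relations

- $\varphi_i(w)=1$ for $w\in T$;
- $\varphi_i(x)^h=\varphi_i(w_{x,h})$ for generators $x$ of $F$ and $h$ of $H$, where $\pi(w_{x,h})=\pi(x)^h$;
- $\prod_i\varphi_i(w_z)^{f_{ij}}=d_{j,z}^{\,n}$ for generators $z$ of $M$, where $\pi(w_z)=z$.

By the first family, $\varphi_i$ induces an endomorphism $\varepsilon_i$ of $\bar L$. By the second, $\varepsilon_i$ commutes with the action of $H$. The third gives
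$$\prod_i\varepsilon_i(\bar z)^{f_{ij}}=1\quad\text{for all }j.\tag{2}$$

The subgroups $\varphi_i(F)$ commute pairwise and generate $L$. Hence $L/Z(L)$ is the direct product of their images. A verbal subgroup of a direct product is the product of the verbal subgroups of the factors, so the same holds for $L/VZ(L)$. Therefore the set
$$J=\{i\mid \varepsilon_i(\bar L)\not\subseteq\bar M\}$$
has at most $k$ elements. Take $(c_i)$ from the approximation lemma and put
$$\psi(g)=\prod_{i\notin J}\varepsilon_i(g)^{1-c_i}.$$
This is a homomorphism $\bar L\to\bar M$ commuting with $H$. The product may be extended over all $i$, because $n$ divides $1-c_i$ for $i\in J$. Now (1) and (2) give $\psi(\bar z)=\bar z$ for each generator $z$ of $M$.

b) A finite group generates a locally finite variety [Neu67, 15.71]. Hence every finite-index subgroup of $L$ contains a verbal subgroup $V$ of finite index. The retraction from a) has abelian image and so kills $\bar L'$. Thus $Z(L)\cap L'\subseteq V$.

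c) Write $W=L/L'$ and $B=Z(L)L'/L'$ additively. Let $e$ be the order of the torsion subgroup of $W/B$. Then $B\cap neW\subseteq nB$ for every $n\ge1$. Applying a) to $V=L'L^{ne}$, we obtain an $H$-homomorphism $W\to B/nB$ extending the natural map $B\to B/nB$.

An $H$-retraction $W\to B$ is given by the images $\beta\in B^l$ of the generators of $W$, subject to finitely many linear conditions. These say that the relations of $W$ are respected, that the generators of $H$ commute with the map, and that the generators of $B$ are fixed. Together they read $\Theta(\beta)=\gamma$, where $\Theta\colon B^l\to B^{l'}$ is a homomorphism. We have solved this equation modulo every $n$. So the class of $\gamma$ in the finitely generated abelian group $\operatorname{coker}\Theta$ is divisible by every $n$, and therefore is zero. ∎

**Proof of the normal-subgroup theorem.** Since $Z(N)\subseteq Z(L)$, we have $L=C(Z(L))$, and the lemma applies. By b), $Z(L)\cap L'=1$. So c) yields an $H$-retraction $L\to Z(L)$, whose kernel is the required subgroup $E$.

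In a virtually polycyclic group, all subgroups are finitely generated and residually finite, and the Fitting subgroup $N$ is nilpotent. For this $N$ we have $Z(L)\subseteq N\subseteq L$, so $N=Z(L)\times(N\cap E)$. The normal subgroup $N\cap E$ of $N$ meets $Z(N)$ trivially and hence is trivial. ∎

**Proof of the centre theorem.** Parts a) and b) are the case $L=H$ of the lemma.

For c), fix $n\ge2$ and let $(Z_1,Z_0)$ be one of the two pairs
$$(Z,\ Z^n)\qquad\text{and}\qquad(\{z\in Z\mid z^n=1\},\ 1).$$
In both cases $Z_1^n\subseteq Z_0$. Call a subgroup $L\supseteq Z$ *bad* if $H=L\,C(L)$ and $L'$ contains an element $z\in Z_1\setminus Z_0$. A bad subgroup is noncentral. We claim that

> *every bad subgroup is a product of two commuting bad subgroups.*

Let $L$ be bad. Then $L$ is normal and $H/Z=L/Z\times C(L)/Z$, so both factors are finitely generated. If a finite set $Y$ generates $C(L)$ modulo $Z$, then $L=C(Y)$. Choose $\pi\colon F\to L$ with $L=\pi(F)Z$, and choose $w\in F'$ with $\pi(w)=z$.

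Apply Section 2 with $M=\langle z\rangle$ and $r=k=1$. The elements $\lambda_i(z)$ and $\delta_j(z)$ commute with the generators of $H$, and for the second pair their $n$th powers are trivial. Transferring these relations and 3), we obtain for $z_i=\varphi_i(w)$
$$z_i,\ d_{j,z}\in Z_1,\qquad \prod_iz_i=z,\qquad \prod_iz_i^{f_{ij}}=d_{j,z}^{\,n}\in Z_0 .$$
Since $z\notin Z_0$, some $z_{i_0}$ lies outside $Z_0$. Suppose that it is the only one. By the approximation lemma with $J=\{i_0\}$, the last relations give $z_{i_0}^{c}\in Z_0$ for some $c\equiv1\pmod n$. Then $z_{i_0}\in Z_0$, a contradiction. Hence at least two of the elements $z_i\in\varphi_i(F)'$ lie outside $Z_0$. The commuting subgroups
$$\varphi_{i_0}(F)Z\qquad\text{and}\qquad\prod_{i\ne i_0}\varphi_i(F)Z$$
have product $L$, and both are bad. This proves the claim.

Thus, if $H$ is not dyadically decomposable, then $H$ is not bad for any $n$ and either pair. This means that $D$ is torsion-free and $D\subseteq Z^n$ for all $n$. Let $e$ be the order of the torsion subgroup of $H/H'$. If $z\in D$ and $z=y^{ne}$ with $y\in Z$, then $y^e\in D$. So $D$ is divisible.

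Consequently $Z=A\times D$, where $A\cong ZH'/H'$. By a), there is a retraction $H\to H/H'\to ZH'/H'\cong A$. Its kernel $\widetilde H$ contains $D$, so $H=A\times\widetilde H$ and $Z(\widetilde H)=D$. This proves c).

The last argument also shows that $Z$ is a direct factor whenever $D=1$. If $H$ is residually finite, then $D=1$ by b). If $H$ has fewer than continuum many normal subgroups, then c) applies, and $D=1$ because $\mathbb Q$ has continuum many subgroups. ∎

## 4. Test words

Strong verbal closedness is often proved by means of words whose values determine their arguments up to conjugacy; see [KM18], [Mazh19], and [Bog22]. We need one such word that serves continuum many groups at once and has prescribed exponent sums.

We obtain it from Brooks's counting quasimorphisms [Br81]. The device of counting words without self-overlaps is known; see, e.g., [T16] and [CH26]. We use the standard descriptions of conjugacy and centralisers in free products [MKS66, §§4.1–4.2]:

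- conjugate cyclically reduced words of length at least two are cyclic shifts of each other;
- the centraliser of a nontrivial element of a free factor lies in that factor;
- an element not conjugate into a factor has cyclic centraliser.

**Power lemma.** *Let $K$ be a free product of groups without involutions. Let $g_1,\dots,g_k$ be cyclically reduced words of length at least two that are not proper powers, with $g_i$ not conjugate to $g_j^{\pm1}$ for $i\ne j$. Let $n>12k$ and*
$$h=g_1^ng_2^{2n}\cdots g_k^{kn}.$$
*Then $h$ is not conjugate into a factor. Moreover, if $x_1^nx_2^{2n}\cdots x_k^{kn}=h$, then $x_j$ is conjugate to $g_j$ for each $j$.*

**Proof.** We regard normal forms as words whose letters are syllables. Consider the cyclically reduced words of length at least two that are not proper powers. None of them is a cyclic shift of its inverse. Otherwise a reflection of the cyclic word would give a syllable of order two, or two adjacent mutually inverse syllables.

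Each such word has an *unbordered* cyclic shift, i.e. one in which no nonempty proper prefix is a suffix. For instance, take the least shift in a lexicographic order. Let $\mathcal W$ contain one unbordered representative of each class of these words up to shifts and inversion. For $x\in K$, define $[x]$ in the free abelian group on $\mathcal W$ as follows: $[x]=e\cdot w$ if $x$ is conjugate to $w^e$ with $w\in\mathcal W$, and $[x]=0$ if $x$ is conjugate into a factor.

For $w\in\mathcal W$, let $\phi_w(x)$ be the number of occurrences of $w$ in the normal form of $x$ minus the number of occurrences of $w^{-1}$. Two occurrences of an unbordered word cannot overlap. The normal forms of $x$, $y$, and $xy$ have the shapes $x'ec$, $c^{-1}e'y'$, and $x'e''y'$, where each of $e,e',e''$ is a syllable or is empty. Each of the three junctions contributes at most one in absolute value, so
$$|\phi_w(xy)-\phi_w(x)-\phi_w(y)|\le3.$$
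Hence $\Phi_w(x)=\lim_{l\to\infty}\phi_w(x^l)/l$ exists, is conjugation invariant, and satisfies $\Phi_w(x^e)=e\Phi_w(x)$ and $|\Phi_w-\phi_w|\le3$. In particular,
$$\Bigl|\Phi_w(x_1^n\cdots x_k^{kn})-n\sum_jj\,\Phi_w(x_j)\Bigr|\le6k.\tag{3}$$

The function $\Phi_w$ vanishes on the factors. On a cyclically reduced word of length at least two, it counts occurrences per period, so its value is an integer. Thus $\Phi_w(x)$ is an integer-valued linear function of $[x]$. Moreover, $\Phi_w(w)=1$, and $\Phi_w(w')=0$ if $w'\in\mathcal W\setminus\{w\}$ is not longer than $w$, because an unbordered word has no period smaller than its length. Therefore a nonzero integer combination of elements of $\mathcal W$ has a nonzero value under $\Phi_w$, where $w$ is a longest word occurring in it.

Applying this to $\sum j[g_j]$ and using (3), we get $\Phi_w(h)\ne0$ for some $w$. This is the first assertion.

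For the second, (3) and the inequality $n>12k$ show that every $\Phi_w$ vanishes on $\sum j([x_j]-[g_j])$. So $\sum j[x_j]=\sum j[g_j]$. The right-hand side involves $k$ different basis elements. Hence $x_j$ is conjugate to $g_{\tau(j)}^{e_j}$ for a permutation $\tau$, and $je_j=\tau(j)$. Then $\tau(j)\ge j$ for all $j$, so $\tau$ is the identity and $e_j=1$. ∎

We now define the groups. Let $F$ be the free group on $X=\{a_1,b_1,\dots,a_4,b_4\}$. Assign different powers of two $\ell\ge16$ to the pairs $(k,x)$, where $k\ge0$ and $x\in X$, and to one more index $*$. To each index attach the word
$$v=\prod_{j=\ell}^{2\ell-1}a^{3j}b^{3j}a^{-3j}b^{-3j}\in F'.$$
Here $(a,b)$ is the pair $(a_i,b_i)$ containing $x$; for the index $*$ it is $(a_1,b_1)$.

For a point $\omega=(\omega_1,\omega_2,\dots)$ of the Cantor set $\Omega=\{0,1\}^{\mathbb N}$, put
$$R_0=\{xv_{0,x}\mid x\in X\},\qquad R_\omega=R_0\cup\{x^{\omega_k}v_{k,x}\mid k\ge1,\ x\in X\}\cup\{v_*^3\}.$$
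Let $N_\omega$ be the normal closure of $R_\omega$. Then
$$K_\omega=F/N_\omega=A_1*A_2*A_3*A_4,\qquad\text{where }A_i=\langle a_i,b_i\rangle.$$

Let us check small cancellation for the cyclic reductions of these relators. The factor $x$ changes one exponent by one. Take two consecutive maximal powers of letters in a relator or its inverse. Their letters and signs determine the direction of reading and the place within a block, and the first exponent determines $j$. So they determine the relator and its cyclic shift.

Hence a piece meets at most three maximal powers, and $v_*^3$ is the only proper power among the relators. A relator $r$ with parameter $\ell=\ell(r)$ has at least $4\ell$ maximal powers and length at least $12\ell^2-1$, while its pieces are shorter than $18\ell$. Thus $C'(1/8)$ holds, and no cyclic shift of $r$ is a product of fewer than $\ell(r)$ pieces.

Two classical facts on $C'(1/8)$-presentations now apply [LS77, Chapter V]. A nonempty reduced word representing $1$ contains more than half of a cyclic shift of a relator or its inverse. A nontrivial element of finite order is conjugate to a power of the root of a relator that is a proper power. Consequently,

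> *the groups $A_i$ have no involutions, $A_2$ is torsion-free, and $a_i$, $b_i$, $a_ib_i^{\pm1}$ are nontrivial.*

Below, $\mathbf x$ is the tuple of the eight generators, $\mathbf y=(y_x)_{x\in X}$ is a tuple of variables, and $\mathbf u=(u_1,\dots,u_m)$.

**Test-word lemma.** *For each $\alpha\in\mathbb Z^m$ and all sufficiently large $n$, there is a word $W(\mathbf y;\mathbf u)$ with exponent sum $0$ in each $y_x$ and $n\alpha_j$ in $u_j$ such that, in every group $K_\omega$,*

a) *the centraliser of $W(\mathbf x;\mathbf 1)$ is cyclic;*

b) *the equality $W(\mathbf y;\mathbf u)=W(\mathbf x;\mathbf 1)$ implies that $\mathbf u=\mathbf 1$ and $\mathbf y=\mathbf x^g$ for some $g$.*

**Proof.** Put
$$P_1=y_{b_1}y_{a_2},\quad P_2=y_{b_1}y_{b_2},\quad P_3=y_{a_1}y_{a_2},\quad P_4=y_{a_1}y_{a_2}^2,\quad P_{4+j}=y_{a_1}y_{a_2}^{2+j}u_j\quad(1\le j\le m).$$
Define $Q_1,\dots,Q_4$ like $P_1,\dots,P_4$, with the generators of $A_3,A_4$ in place of those of $A_1,A_2$. Let $p_i$ and $q_j$ be the values of these words at $(\mathbf x;\mathbf 1)$. The $p_i$ generate $P=A_1*A_2$, and the $q_j$ generate $Q=A_3*A_4$.

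Let $w_2,\dots,w_k$ be the list of all $P_i$, $Q_j$, and $P_iQ_j$. Put
$$w_1=y_{a_1}y_{a_3}\theta,\qquad W=w_1^nw_2^{2n}\cdots w_k^{kn},\qquad n>12k.$$
Here $\theta$ is a product of powers of the $u_j$ and of the words from $R_0$ written in the variables $\mathbf y$. Such a product can have arbitrary exponent sums, so we choose it to give $W$ the required ones. Note that $\theta(\mathbf x;\mathbf 1)=1$ in $K_\omega$.

The values of $w_1,\dots,w_k$ at $(\mathbf x;\mathbf 1)$ are $a_1a_3$, $p_i$, $q_j$, and $p_iq_j$. They are pairwise different, and each has its two or four syllables in different factors, in increasing order. None is conjugate to the inverse of another. For length four this follows from the cyclic order of the factors, and for length two from $a_i^2,b_i^2,a_ib_i\ne1$.

So the power lemma applies, and it gives a). It also shows that, at a solution of the equation in b), the elements $P_i$, $Q_j$, $P_iQ_j$ are conjugate to $p_i$, $q_j$, $p_iq_j$, respectively.

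Fix $i,j$ and use the decomposition $K_\omega=P*Q$. The pair $(P_i,Q_j)$ is conjugate to a pair $(p,\,cqc^{-1})$ with $1\ne p\in P$ and $1\ne q\in Q$, where $c$ is either trivial, or begins with a $Q$-syllable and ends with a $P$-syllable. In the latter case, $pcqc^{-1}$ is cyclically reduced of length at least six and cannot be conjugate to $p_iq_j$. So $c=1$, and the conjugacy of $pq$ and $p_iq_j$ forces $p=p_i$ and $q=q_j$. Thus
$$(P_i,Q_j)=(p_i,q_j)^{g_{ij}}\quad\text{for some }g_{ij}.$$

Conjugating the whole solution, assume that $g_{11}=1$. Then $g_{1j}\in C(p_1)\subseteq P$ and $g_{i1}\in C(q_1)\subseteq Q$. Also,
$$g_{ij}=\beta g_{i1}=\beta'g_{1j},\qquad\text{where }\beta\in C(p_i)\subseteq P,\quad\beta'\in C(q_j)\subseteq Q.$$
Projecting to $P$ and to $Q$, we get $g_{1j}=\beta$ and $g_{i1}=\beta'$. So $g_{1j}$ commutes with every $p_i$, and hence lies in $Z(P)=1$. Similarly $g_{i1}=1$.

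Therefore $P_i=p_i$ and $Q_j=q_j$ for all $i,j$. The equalities with $i,j\le4$ give $\mathbf y=\mathbf x$, and the remaining ones give $\mathbf u=\mathbf 1$. ∎

## 5. Groups with a prescribed centre

We begin with a standard curvature estimate for diagrams on surfaces.

**Genus lemma.** *If a finite product $\prod_{r\in R_\omega}r^{e_r}$ is congruent modulo $[F,N_\omega]$ to a product of $g\ge0$ commutators, then*
$$\sum_r|e_r|\,(\ell(r)-6)\le12g.$$

**Proof.** The product of commutators equals, in $F$, a product of conjugates of relators and their inverses in which $r$ has total exponent $e_r$. Draw the corresponding picture (the dual of a van Kampen diagram) on a disc, and glue the boundary according to the commutators. We obtain a picture on the closed orientable surface of genus $g$. Its vertices are labelled by cyclically reduced relators or their inverses, and the signed number of $r$-vertices is $e_r$.

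Among all such pictures on this surface, take one with fewest vertices, and erase its closed arcs. No arc joins two mirror-image vertices at matching positions. Indeed, such a pair could be cancelled without changing the signed numbers, and the two vertices cannot coincide, since $r$ is not conjugate to $r^{-1}$. Hence each band of parallel arcs carries a piece.

Replace each band by one edge. In the resulting graph, an $r$-vertex has degree at least $\ell(r)$, and every face that is a disc has at least three sides. If there are $V>0$ vertices and $E$ edges, then $2-2g\le V-E+\frac23E$. So the sum of $\deg-6$ over the vertices is at most $12g-12$. If $V=0$, all $e_r$ vanish. ∎

For $g=0$, the lemma says that $N_\omega/[F,N_\omega]$ is free abelian with basis $R_\omega$. Put
$$\Gamma_\omega=F\big/\,[F,N_\omega]\,\langle\!\langle R_0\rangle\!\rangle .$$
This is a perfect central extension of the centreless group $K_\omega$. Its centre is free abelian with basis $R_\omega\setminus R_0$. For every $\omega$, we identify this centre with the additive free abelian group $\Lambda$ with basis $\epsilon_\iota$, where $\iota$ runs over $I=\{(k,x)\mid k\ge1,\ x\in X\}\cup\{*\}$.

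Let $S$ be either $\Omega$ or a single point of $\Omega$. Let $\Gamma$ be the image of $F$ in $\prod_{\omega\in S}\Gamma_\omega$. It is perfect, since the relations $R_0$ hold in it. We need two of its properties.

**Locality.** *An equality of words holding in $\Gamma_\omega$ (or $K_\omega$) holds at all points close to $\omega$.* Indeed, its derivation uses only finitely many relators.

**Gluing.** *Given a partition of $S$ into finitely many clopen sets $U_\nu$ and elements $\gamma_\nu\in\Gamma$, some element of $\Gamma$ coincides with $\gamma_\nu$ on $U_\nu$ for each $\nu$.*

To see this, note that, modulo the centre of $\Gamma_\omega$, the element $v_{k,x}^{-1}$ equals $x$ if $\omega_k=1$, and equals $1$ if $\omega_k=0$. Represent $\gamma\in\Gamma$ by a word from $F'$ and substitute $v_{k,x}^{-1}$ for each $x$. The result equals $\gamma$ where $\omega_k=1$, and equals $1$ where $\omega_k=0$. Dividing $\gamma$ by it gives the complementary restriction. Iterating and multiplying, we can restrict $\gamma$ to any clopen set, which proves the gluing property.

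These properties show that $Z(\Gamma)$ is the group of all locally constant functions $S\to\Lambda$. The quotient $\Gamma/Z(\Gamma)$ is a subdirect product of the groups $K_\omega$, and so is centreless. Hence, for any epimorphism $f\colon Z(\Gamma)\to A$, the group
$$H=\Gamma/\ker f$$
is perfect, is $8$-generated, and has centre $A$. We write $A$ additively.

Suppose that $H$ is verbally closed in a group $G$. Consider a system over $H$, in unknowns $\mathbf t=(t_1,\dots,t_l)$, that is solvable in $G$. Representing its coefficients by words from $F'$, we write it as
$$E_1(\mathbf x,\mathbf t)=\dots=E_m(\mathbf x,\mathbf t)=1,$$
where all exponent sums in $\mathbf x$ are zero. Let $\mathcal V$ be the set of tuples $\mathbf t\in\Gamma^{\times l}$ for which all $E_j(\mathbf x,\mathbf t)$ are central in $\Gamma$. For $\mathbf t\in\mathcal V$, put
$$E(\mathbf t)=\bigl(E_j(\mathbf x,\mathbf t)\bigr)_{j=1}^m,\qquad e(\mathbf t)=f\bigl(E(\mathbf t)\bigr)\in A^m .$$
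We have to find $\mathbf t\in\mathcal V$ with $e(\mathbf t)=0$.

**Linear-combination lemma.** *For each $\alpha\in\mathbb Z^m$ and all sufficiently large $n$, there is $\mathbf t\in\mathcal V$ such that $n\,\alpha\cdot e(\mathbf t)=0$. In particular, $\mathcal V$ is nonempty.*

**Proof.** Take $W$ from the test-word lemma and put $h=W(\mathbf x;\mathbf 1)$. The equation
$$W\bigl(\mathbf y;\,E_1(\mathbf y,\mathbf t),\dots,E_m(\mathbf y,\mathbf t)\bigr)=h\tag{4}$$
has no coefficients on the left. It is solvable in $G$ with $\mathbf y=\mathbf x$, and hence it is solvable in $H$. Lift a solution to $\Gamma$.

In each $K_\omega$ with $\omega\in S$, the test-word lemma shows that $E_j(\mathbf y,\mathbf t)=1$ and that $\mathbf y$ is conjugate to $\mathbf x$. So the elements $E_j(\mathbf y,\mathbf t)$ are central in $\Gamma$. By locality, compactness, and gluing, there is a single $g\in\Gamma$ with $\mathbf y\equiv\mathbf x^g$ modulo $Z(\Gamma)$.

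Put $\mathbf t'=\mathbf t^{g^{-1}}$. As the exponent sums in $\mathbf y$ vanish, $E_j(\mathbf y,\mathbf t)=E_j(\mathbf x,\mathbf t')^g$. Thus $\mathbf t'\in\mathcal V$, and the left-hand side of (4) equals
$$h^g\prod_jE_j(\mathbf x,\mathbf t')^{n\alpha_j}.$$
It follows that $g$ commutes with $h$ in each $K_\omega$. The centraliser of $h$ there is cyclic, so $g$ and $h$ commute in the central extension $\Gamma_\omega$ as well. Hence $h^g=h$ in $\Gamma$, and (4) becomes $n\,\alpha\cdot e(\mathbf t')=0$. ∎

**Proof of the realisation theorem.** a) Take $S=\Omega$, and let $\mathbf 1_U$ denote the indicator function of $U$. We choose $f$ so that

> $(*)$ *for every nonempty open $U\subseteq\Omega$, every finite $I_0\subseteq I$, and all $a_\iota\in A$ $(\iota\in I_0)$, there is a nonempty clopen $U'\subseteq U$ with $f(\mathbf 1_{U'}\epsilon_\iota)=a_\iota$ for all $\iota\in I_0$.*

Let $[\sigma]$ be the set of sequences beginning with a finite word $\sigma$. The functions $\mathbf 1_\Omega\epsilon_\iota$ and $\mathbf 1_{[\sigma0]}\epsilon_\iota$ form a basis of $Z(\Gamma)$. It suffices to satisfy $(*)$ for the sets $U=[\sigma]$, which gives countably many requirements. Assign to them pairwise different words $\sigma'$, each extending the corresponding $\sigma$, and define $f$ on the basis so that $U'=[\sigma'0]$ works.

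By $(*)$, $f$ is onto. Also, each element of $A$ has the form $f(\mathbf 1_{U'}\epsilon_*)$, which is the cube in $H$ of the restriction of $v_*$ to $U'$.

Fix $\mathbf t^0\in\mathcal V$. For $\mathbf t\in\mathcal V$, $\omega\in\Omega$, and $\iota\in I$, let $\mu(\mathbf t,\omega,\iota)\in\mathbb Z^m$ be the vector of $\epsilon_\iota$-coordinates of $E(\mathbf t)-E(\mathbf t^0)$ at $\omega$. Let $M\subseteq\mathbb Z^m$ be generated by all these vectors. Let $MA\subseteq A^m$ be generated by the vectors $\mu a$ with $\mu\in M$ and $a\in A$. We claim that
$$e(\mathcal V)=e(\mathbf t^0)+MA.\tag{5}$$
(This is an algebraic analogue of Lyapunov's theorem on the range of an atomless vector measure.)

The inclusion $\subseteq$ holds because $E(\mathbf t)-E(\mathbf t^0)$ is a finite sum of terms $\mu\,\mathbf 1_U\epsilon_\iota$ with $\mu\in M$.

Conversely, an element of $MA$ is a finite sum $\sum_\nu\mu(\mathbf t^\nu,\omega^\nu,\iota_\nu)\,a_\nu$. Since $\Omega$ has no isolated points, there are pairwise disjoint nonempty clopen sets $U_\nu$ on which $E(\mathbf t^\nu)-E(\mathbf t^0)$ is constant and equal to its value at $\omega^\nu$. Using $(*)$, shrink $U_\nu$ so that $f(\mathbf 1_{U_\nu}\epsilon_{\iota_\nu})=a_\nu$, and $f(\mathbf 1_{U_\nu}\epsilon_\iota)=0$ for the other indices $\iota$ occurring in that value. Glue a tuple $\mathbf t$ equal to $\mathbf t^\nu$ on $U_\nu$ and to $\mathbf t^0$ elsewhere. Then $\mathbf t\in\mathcal V$, and $e(\mathbf t)-e(\mathbf t^0)$ is the given sum. This proves (5).

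Suppose that $e(\mathbf t^0)\notin MA$. In a suitable basis of $\mathbb Z^m$ we have $M=\bigoplus d_i\mathbb Z$ with $d_i\ge0$, and then $MA=\bigoplus d_iA$. So there are $\alpha\in\mathbb Z^m$ and $d\ge0$ such that $\alpha\cdot MA\subseteq dA$ and $\alpha\cdot e(\mathbf t^0)\notin dA$. By (5), all elements $\alpha\cdot e(\mathbf t)$ have the same nonzero class in $A/dA$. By the linear-combination lemma, this class is annihilated by two consecutive integers, which is impossible.

Thus $0\in e(\mathcal V)$, and the system is solvable in $H$.

b) Take $S=\{\omega\}$ and any epimorphism $f\colon\Lambda\to A$. Then $H/Z(H)=K_\omega$ is a nontrivial free product. By the genus lemma, for each $g$, only finitely many central elements of $\Gamma=\Gamma_\omega$ are products of $g$ commutators.

Let $T$ be the $m\times l$ matrix of exponent sums of the unknowns in the words $E_j$, and put
$$\Delta=\{\alpha\in\mathbb Z^m\mid\alpha T=0\}.$$
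Since $\Gamma$ is perfect, for each $\alpha\in\Delta$ the element $\prod_jE_j^{\alpha_j}$ of $\Gamma*F(\mathbf t)$ is a product of commutators. So it takes only finitely many values on $\mathcal V$. Applying this to a basis of $\Delta$, we see that there are only finitely many different homomorphisms
$$\chi_{\mathbf t}\colon\Delta\to A,\qquad\alpha\mapsto\alpha\cdot e(\mathbf t)\qquad(\mathbf t\in\mathcal V).$$

As $A$ is torsion-free, the linear-combination lemma shows that their kernels cover $\Delta$. A nonzero $\chi_{\mathbf t}$ has a kernel of smaller rank, and finitely many subgroups of smaller rank cannot cover $\Delta$. Therefore $\chi_{\mathbf t}=0$ for some $\mathbf t\in\mathcal V$.

Since $A$ is a vector space over $\mathbb Q$, this means that the linear system $Tc=-e(\mathbf t)$ has a solution $c\in A^l$. Multiplying the image of each $t_i$ in $H$ by the central element $c_i$, we obtain a solution of the original system in $H$. ∎
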